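\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm, right=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{examp}[thm]{Example}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}

\title{\textbf{Functional identities with inverses and generalized polynomial coefficients on division rings}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $D$ be a division ring with center $Z$. We consider the identity
$$\sum_iA_i(x)f_i(x)B_i(x)+\sum_jA'_j(x)g_j(x^{-1})B'_j(x)=H(x),$$
where the $f_i,g_j$ are additive maps and the coefficients are arbitrary generalized polynomials. When $Z$ and $[D:Z]$ are infinite we solve it completely, in every characteristic: each such identity is a consequence of $xx^{-1}=x^{-1}x=1$ and of the rule $d(x)=-xd(x^{-1})x$ for derivations. Without the terms $g_j$, we solve it on every division ring. With one term of each kind, we find the form of the maps on every noncommutative division ring with infinite center. Finally, we solve $f(x)=x^ng(x^{-1})x^m$ for all integers $n,m$ on every noncommutative division ring.
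\end{abstract}

\noindent 2020 {\it Mathematics Subject Classification.}\ \ 16R60, 16R50, 16K40, 16W25.

\section{Introduction}

In what follows $D$ is a division ring, $Z$ is its center and $D^\times:=D\setminus\{0\}$. We ask which linear relations can hold between additive maps evaluated at $x$ and additive maps evaluated at $x^{-1}$. In 1964, Kurepa \cite{Kurepa} solved $f(x)=P(x)g(x^{-1})$ over $\mathbb R$ for continuous $P$. In 1987, Ng \cite{Ng} did so for multiplicative $P$ over fields of characteristic not $2$, and Vukman \cite{Vukman} treated $f(x)=-x^2f(x^{-1})$ on noncommutative division rings. The identity $f(x)=x^ng(x^{-1})$ was then taken up by Dar and Jing \cite{DJ} for $n=2$, and by Catalano and Merch\'an \cite{CM} for $n=3,4$. In 2024, Lee and Lin \cite{LL} settled the remaining positive exponents in characteristic not $2$, and Ero\u glu, Lee and Lin completed the picture.

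\begin{thm}\label{ELL}{\rm(\cite[Theorem 1.5]{ELL})}
Let $D$ be noncommutative and $n\geq0$. If additive maps $f,g\colon D\to D$ satisfy $f(x)=x^ng(x^{-1})$ on $D^\times$, then $f=g=0$ for $n\neq2$, and $f(x)=g(x)=xf(1)$ for $n=2$.
\end{thm}

Derivations appear once $g(x^{-1})$ is multiplied on both sides. The next result is due to Catalano \cite{Catalano} in characteristic not $2$, and to Arga\c c, Ero\u glu, Lee and Lin in general.

\begin{thm}\label{AELL}{\rm(\cite{AELL})}
Let $D$ be noncommutative. If additive maps $f,g\colon D\to D$ satisfy $f(x)=xg(x^{-1})x$ on $D^\times$, then $f(x)=xc+d(x)$ and $g(x)=cx-d(x)$ for some $c\in D$ and some derivation $d$.
\end{thm}

Singh and Tiwari \cite{ST} showed that $f(x)=x^ng(x^{-1})x^m$ has only the zero solution when $D$ is noncommutative of characteristic not $2$, $n,m\geq1$ and $(n,m)\neq(1,1)$. In 2026, Aliabadi \cite{Aliabadi} obtained partial results for $m=1$ in characteristic $2$, and Luo and Li \cite{LuoLi} studied the one-sided identity on matrix rings.

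Let $D\{X\}$ be the ring of generalized polynomials, that is, the free product of $D$ and $Z[X]$ over $Z$, and similarly for several variables. Maps $x\mapsto\sum_ia_ixb_i$ are called \emph{elementary operators}. The approach of Lee and Lin rests on the following theorem, which was extended in \cite{ST} to $G_1(x)f(x)G_2(x)=H(x)$.

\begin{thm}\label{LLA}{\rm(\cite[Theorem 2.3]{LL})}
Let $[D:Z]=\infty$ and $G,H\in D\{X\}$ with $G\neq0$. An additive map $f$ with $G(x)f(x)=H(x)$ on $D$ is an elementary operator.
\end{thm}

In the noncommutative results above, $g(x^{-1})$ occurs once and its coefficients are powers of $x$. We allow any number of maps and arbitrary coefficients from $D\{X\}$.\vskip6pt

\noindent{\bf Definition.}\ \ A \emph{polynomial operator} is an additive map $D\to D$ given by an element of $D\{X\}$. A \emph{form} is a map $D\to D\{X\}$ of the shape
$$y\mapsto\phi(X,y)=\sum_iA_i(X)f_i(y)B_i(X),$$
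where the sum is finite, $A_i,B_i\in D\{X\}$ and the $f_i\colon D\to D$ are additive. The form is \emph{elementary} if $\phi(X,y)=E(X,y)$ for some $E\in D\{X,Y\}$ linear in $Y$.\vskip6pt

Polynomial operators are elementary unless $D$ is finite-dimensional over $Z$ and has positive characteristic. Our first result contains Theorem \ref{LLA} and has no hypothesis on $D$.\vskip6pt

\noindent{\bf Theorem A.} (Theorem \ref{A}) {\it Let $\phi$ be a form with $\phi(x,x)=H(x)$ on $D$, where $H\in D\{X\}$. Then $\phi$ agrees on $D\times D$ with a form whose maps $f_i$ are polynomial operators. If $[D:Z]=\infty$, then $\phi$ is elementary.}\vskip6pt

The main theorem brings in the inverse.\vskip6pt

\noindent{\bf Theorem B.} (Section \ref{secB}) {\it Let $Z$ and $[D:Z]$ be infinite, let $\phi,\psi$ be forms and let $H\in D\{X\}$. Then
$$\phi(x,x)+\psi(x,x^{-1})=H(x)\quad\text{for all }x\in D^\times$$
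if and only if
\begin{align*}
\psi(X,y)&=\sum_iP_i\,Xy\,Q_i+\sum_jP'_j\,yX\,Q'_j+\sum_kP''_k\,Xd_k(y)X\,Q''_k,\\
\phi(X,y)&=E(X,y)+\sum_kP''_k\,d_k(y)\,Q''_k,\\
H(X)&=E(X,X)+\sum_iP_iQ_i+\sum_jP'_jQ'_j,
\end{align*}
where the $d_k$ are derivations of $D$, the $P$'s and $Q$'s lie in $D\{X\}$, and $E\in D\{X,Y\}$ is linear in $Y$.}\vskip6pt

The usual method solves for $g(x^{-1})$ and inserts the result in Hua's identity. This is not possible when there are several terms. We substitute $x=ay^{-1}$ instead. Then $x$ is additive in $a$ while $x^{-1}$ is additive in $y$, so we can take finite differences in $a$ and power series in $y$.

For one term of each kind we also cover finite-dimensional division algebras. Call an additive map $d$ a \emph{twisted derivation} if there is a polynomial operator $\sigma$ such that either $\sigma$ is a unital endomorphism and $d(xy)=d(x)\sigma(y)+\sigma(x)d(y)$, or $\sigma$ is a unital anti-endomorphism and $d(yx)=d(x)\sigma(y)+\sigma(x)d(y)$. In both cases $d(x)+\sigma(x)d(x^{-1})\sigma(x)=0$.\vskip6pt

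\noindent{\bf Theorem C.} (Section \ref{secC}) {\it Let $D$ be noncommutative with $Z$ infinite. Let $f,g$ be additive maps such that
$$G_1(x)f(x)G_2(x)+K_1(x)g(x^{-1})K_2(x)=H(x)\quad\text{for all }x\in D^\times,$$
where $G_i,K_i,H\in D\{X\}$ and no $G_i$ or $K_i$ vanishes identically on $D$. Then there are a twisted derivation $d$ and $a,b,a',b'\in D$ such that $f(x)-ad(x)b$ and $g(x)-a'd(x)b'$ are polynomial operators. If $[D:Z]=\infty$, then $d$ can be taken to be a derivation. If $G_2=K_2=1$, then $f$ and $g$ are polynomial operators.}\vskip6pt

For powers of $x$ the center may be arbitrary.\vskip6pt

\noindent{\bf Theorem D.} (Section \ref{secD}) {\it Let $D$ be noncommutative and $n,m\in\mathbb Z$. Let $f,g$ be additive maps with $f(x)=x^ng(x^{-1})x^m$ on $D^\times$. If $n+m\neq2$, then $f=g=0$. If $n+m=2$ and $nm<0$, then $f(x)=g(x)=\lambda x$ for some $\lambda\in Z$.}\vskip6pt

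The three remaining pairs $(2,0)$, $(0,2)$ and $(1,1)$ are covered by Theorems \ref{ELL} and \ref{AELL}. Theorem D, whose proof uses Theorem \ref{ELL}, answers \cite[Problem 1.1]{Aliabadi} for all noncommutative division rings.

We leave two questions open. We do not know whether Theorems B and C hold when $Z$ is finite. When $[D:Z]<\infty$, we treat identities with inverses only in the shape of Theorem C.

\section{The identity $\phi(x,x)=H(x)$}

Let $\cA$ be the ring of additive maps $D\to D$ and $\cE$ the subring of elementary operators. Put $L_a(x):=ax$ and $R_a(x):=xa$. The \emph{rank} of an additive map into a $Z$-space is the dimension of the $Z$-span of its image.

We use Martindale's theorem \cite{Martindale} freely: \emph{if $[D:Z]=\infty$, then no nonzero generalized polynomial vanishes identically on $D$.} If $[D:Z]<\infty$, then $\cE=\mathrm{End}_Z(D)$, and so the maps given by generalized polynomials are exactly the polynomial maps of the $Z$-space $D$. In both cases $\cE\cong D\otimes_ZD^{\rm op}$.

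For a map $F$ between abelian groups let $\Delta_hF(x):=F(x+h)-F(x)$. We say that $F$ has \emph{degree at most $N$} if all its $(N+1)$-fold differences vanish. Given $h_1,\dots,h_N$ and $I\subseteq\{1,\dots,N\}$, we write $h_I:=\sum_{i\in I}h_i$. A statement about $x\in D^m$ holds \emph{generically} if it holds whenever $G(x)\neq0$, for some generalized polynomial $G$ that does not vanish identically.

\begin{remark}\label{gen}
Let $D$ be infinite.

(i) Finitely many generic statements hold simultaneously for generic $x$. If $[D:Z]=\infty$, this is because generalized polynomials form a domain \cite{Cohn}. Otherwise it is the irreducibility of the Zariski topology. A statement generic in $(x,y)$ is, for generic $x$, generic in $y$.

(ii) A map $F$ of finite degree which vanishes generically is zero. Indeed, given $x$, choose $h_1,\dots,h_{N+1}$ with $F(x+h_I)=0$ for all $I\neq\emptyset$.

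(iii) If $[D:Z]=\infty$, a generalized polynomial of degree $d$ has degree exactly $d$ as a map. Indeed, its $d$-fold difference is the full linearization of its leading part.
\end{remark}

Until Proposition \ref{top} has been proved, assume that $[D:Z]=\infty$.

\begin{lem}\label{indep}
The values of $Z$-independent generalized polynomials are generically $Z$-independent. An elementary operator or elementary form of finite rank is zero.
\end{lem}

\begin{proof}
If $P_1,\dots,P_r$ are independent and $T_1,\dots,T_{r-1}$ are new variables, then
$$\sum_\pi\mathrm{sgn}(\pi)P_{\pi(1)}T_1P_{\pi(2)}\cdots T_{r-1}P_{\pi(r)}\neq0.$$
Specialize the $T_i$ in $D$ so that this stays nonzero. It vanishes wherever the values of the $P_i$ are dependent, which proves the first assertion. If $w_1,\dots,w_r$ were a basis for the span of the image of $0\ne e\in\cE$, then $e(X),w_1,\dots,w_r$ would contradict it. For a form, apply this at each $X=x$.
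\end{proof}

Let $\cN$ be the set of maps $e+\rho$ with $e\in\cE$ and $\rho\in\cA$ of finite rank. This decomposition is unique, and $\cE\cN\cE\subseteq\cN$. We write $f\equiv g$ for $f-g\in\cN$. The quotient $\cA/\cN$ is a right $D$-space under $\bar fa:=\overline{R_af}$. We need the following case of Bre\v sar's theorem on identities of degree two.

\begin{thm}\label{bresar}{\rm(Bre\v sar \cite{Bresar})}
Let $[D:Z]=\infty$, and suppose that additive maps $\gamma_i,\gamma'_j,\delta_k,\delta'_l$ satisfy
$$\sum_ia_iz\gamma_i(y)+\sum_j\gamma'_j(y)zb_j+\sum_kc_ky\delta_k(z)+\sum_l\delta'_l(z)ye_l=0$$
for all $y,z\in D$, where $a_i,b_j,c_k,e_l\in D$. If the $a_i$ are $Z$-independent, then every $\gamma_i$ lies in $\cN$.
\end{thm}

In \cite{Bresar} the other three families of coefficients are also independent. This can be arranged without changing the $\gamma_i$.

Fix a $Z$-basis $\cB\ni1$ of $D$. The \emph{words} $b_0Xb_1\cdots Xb_r$ with $b_i\in\cB$ are a $Z$-basis of $D\{X\}$. Every form is a finite sum
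\begin{equation}\label{comp}
\phi(X,y)=\sum_{u,v}u\,\gamma_{uv}(y)\,v,\qquad u=b_0X\cdots b_{r-1}X,\quad v=Xc_1\cdots Xc_s,
\end{equation}
with $b_i,c_i\in\cB$ and $\gamma_{uv}\in\cA$, where $u=1$ and $v=1$ are allowed. We call the $\gamma_{uv}$ the \emph{components} of $\phi$. They are unique up to maps of finite rank. Indeed, if $b\in\cB$ occurs in none of the $u,v$, then the word $ubv$ can come only from the term $(u,v)$. Hence the components of an elementary form lie in $\cN$, for every choice of $\cB$. Conversely, a form with components in $\cN$ is an elementary form plus a form of finite rank.

\begin{pro}\label{top}
Let $[D:Z]=\infty$, and let $\phi$ be a form which is homogeneous of degree $d$ in $X$. If $x\mapsto\phi(x,x)-H(x)$ has degree at most $d$ for some $H\in D\{X\}$, then $\phi$ is elementary.
\end{pro}

\begin{proof}
We begin by linearizing, as in \cite{LL}. By Remark \ref{gen}(iii), $\deg H\leq d+1$. Let $\phi^{(d)}(x_1,\dots,x_d;y)$ be the full linearization of $\phi(X,y)$ in $X$. Applying $\Delta_{x_0}\cdots\Delta_{x_d}$ gives
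\begin{equation}\label{lin}
\sum_{k=0}^d\phi^{(d)}(x_0,\dots,\widehat{x_k},\dots,x_d;x_k)=H'(x_0,\dots,x_d)
\end{equation}
for a multilinear generalized polynomial $H'$. In particular, $\phi^{(d)}(x_1,\dots,x_d;\,\cdot\,)\in\cE$. This settles the case $d=0$, so let $d\geq1$.

We claim that all components lie in $\cN$. Suppose not. Passing to the opposite ring if necessary, we find $\gamma_{u_0v_0}\notin\cN$ with $r:=\deg u_0\geq1$, and we take $r$ maximal. Put $y:=x_0$ and $z:=x_r$, and fix the other $x_i$ generically.

Then Eq.\eqref{lin} has the shape required in Theorem \ref{bresar}. The terms with $k\neq0$ can be written as $cy\delta(z)$ or $\delta'(z)ye$. Those with $k=0$ can be written as $az\gamma(y)$ or $\gamma'(y)zb$, according as $z$ stands to the left or to the right of $\gamma_{uv}(y)$. Here $a$ is the value of a word in the fixed $x_i$, and the values of distinct words are independent by Lemma \ref{indep}.

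Take the word with $az=u_0(x_1,\dots,x_r)$, the variables being substituted in this order. The map which follows $az$ is
$$y\mapsto\sum_v\gamma_{u_0v}(y)\,v^{(d-r)}(x_{r+1},\dots,x_d)$$
plus terms $c\gamma_{uv}(y)c'$ with $\deg u>r$. The latter lie in $\cN$. So Theorem \ref{bresar} gives
$$\sum_v\bar\gamma_{u_0v}\,v^{(d-r)}(x_{r+1},\dots,x_d)=0$$
generically. For every right $D$-linear $\ell\colon\cA/\cN\to D$, the generalized polynomial $\sum_v\ell(\bar\gamma_{u_0v})v^{(d-r)}$ is therefore zero. Thus $\ell(\bar\gamma_{u_0v_0})=0$ for all $\ell$, a contradiction.

Hence $\phi=E+\rho$, where $E$ is elementary, $\rho$ has finite rank, and both are homogeneous of degree $d$. Each map $\rho^{(d)}(x_1,\dots,x_d;\,\cdot\,)$ is elementary of finite rank, so it is zero. Therefore $\rho=0$.
\end{proof}

The finite-dimensional case depends on a standard observation.

\begin{lem}\label{rat}
Let $Z$ be infinite. An additive map $\mu\colon Z^r\to Z$ which agrees with a rational function on a nonempty Zariski open set is a polynomial.
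\end{lem}

\begin{proof}
Write the function as $W=P/Q$ in lowest terms. Then $W(x+a)-W(x)=\mu(a)$ for each $a$. So $Q(x+a)$ is a scalar multiple of $Q(x)$, and the leading parts show that the scalar is $1$. Hence $Q$ is constant and $\mu(a)=W(a)-W(0)$.
\end{proof}

\begin{thm}\label{A}
Let $D$ be any division ring, and let $\phi$ be a form with $\phi(x,x)=H(x)$ on $D$, where $H\in D\{X\}$. Then $\phi$ agrees on $D\times D$ with a form whose maps are polynomial operators. If $[D:Z]=\infty$, then $\phi$ is elementary.
\end{thm}

\begin{proof}
If $[D:Z]=\infty$, the leading homogeneous part of $\phi$ is elementary by Proposition \ref{top}. Subtract it and use induction on the degree. If $D$ is a finite field, every map is a polynomial.

Let $[D:Z]<\infty$ and $Z$ be infinite. Each coordinate of $\phi(x,y)$ can be written as $\sum_{k=1}^rc_k(x)\mu_k(y)$, with independent polynomial functions $c_k\colon D\to Z$ and additive maps $\mu_k\colon D\to Z$. Let $h$ be the same coordinate of $H$. Choose $a_1,\dots,a_r\in D$ with $\det(c_k(a_l))\neq0$. Then
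$$\sum_kc_k(x+a_l)\mu_k(x)=h(x+a_l)-\sum_kc_k(x+a_l)\mu_k(a_l)\qquad(1\le l\le r).$$
By Cramer's rule and Lemma \ref{rat}, every $\mu_k$ is a polynomial operator.
\end{proof}

\section{Some preliminary results}

Throughout this section $[D:Z]=\infty$. The first lemma is a version of the basic one-sided argument in the theory of functional identities \cite{BCM}.

\begin{lem}\label{FI}
Let $M$ be a left $D$-space, and let $F\colon D\to M$ have degree at most $1$. Put $G(x):=x^{-1}F(x)$. If $\Delta_{h_1}\cdots\Delta_{h_k}G(x)=0$ for some $k\geq1$ and generic $(x,h_1,\dots,h_k)$, then $F(x)=xF(1)$ for all $x\in D$.
\end{lem}

\begin{proof}
Let $k\geq2$, and let $G_i$ be the $(k-1)$-fold difference of $G$ at $x$ in which $h_i$ is omitted. Taking the $k$-fold difference of $xG(x)=F(x)$ gives $\sum_ih_iG_i=0$ generically.

By Lemma \ref{indep} there is $t\in D$ with $1,t,\dots,t^{k-1}$ independent over $Z$. The operators
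$$(\tau_iB)(x,h_1,\dots,h_k):=B(x,h_1,\dots,th_i,\dots,h_k)-tB(x,h_1,\dots,h_k)$$
commute and preserve generic vanishing, and $\tau_i$ kills $h_iG_i$. Applying $\tau_2\cdots\tau_k$ yields $\sum_{j=0}^{k-1}t^jh_1m_j=0$ generically, where the $m_j\in M$ do not depend on $h_1$ and $m_{k-1}=\pm G_1$. For generic $(x,h_2,\dots,h_k)$ and every $D$-linear $\ell\colon M\to D$ we obtain $\sum_jt^jX\ell(m_j)=0$. Hence $G_1=0$ generically.

By induction we may thus take $k=1$. Then $G$ is generically equal to a constant $m$, and $F(x)=xm$ for all $x$ by Remark \ref{gen}(ii).
\end{proof}

The next lemma is a qualitative form, for additive groups, of Flanders' theorem \cite{Flanders}. The use of a determinant follows Meshulam \cite{Meshulam}.

\begin{lem}\label{flanders}
Let $\mathcal G$ be an additive group of $Z$-linear maps $U\to V$, all of rank at most $r$. Then $\mathcal GU_0\subseteq V_0$ for a subspace $U_0$ of finite codimension and a subspace $V_0$ of finite dimension.
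\end{lem}

\begin{proof}
Suppose not. For $k=1,\dots,r+1$ we can then choose $\tau_k\in\mathcal G$, a vector $u_k\in\bigcap_{i<k}\ker\tau_i$ and a functional $\ell_k$ killing $\sum_{i<k}\tau_iU$, such that $\ell_k(\tau_ku_k)=1$. Consider
$$P(\varepsilon):=\det\Big(\sum_k\varepsilon_k\,\ell_i(\tau_ku_j)\Big)_{i,j}.$$
The $(i,j)$ entry involves only those $\varepsilon_k$ with $k\geq\max(i,j)$, so the coefficient of $\varepsilon_1\cdots\varepsilon_{r+1}$ in $P$ is $1$. Since $P$ is homogeneous of degree $r+1$, this coefficient is an alternating sum of the values of $P$ on $\{0,1\}^{r+1}$. Hence some sum of distinct $\tau_k$ has rank greater than $r$, a contradiction.
\end{proof}

Define the \emph{size} of $e+\rho\in\cN$ as the tensor rank of $e$ plus the rank of $\rho$.

\begin{lem}\label{der}
Let $\gamma\in\cA$ satisfy $\gamma L_a\equiv L_a\gamma$ and $\gamma R_a\equiv R_a\gamma$ for all $a\in D$. If the sizes of the maps $\gamma L_a-L_a\gamma$ are bounded, then $\gamma\equiv d$ for a derivation $d$.
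\end{lem}

\begin{proof}
Write, uniquely,
$$\gamma(ay)-a\gamma(y)=\sum_{b\in\cB}d_b(a)\,y\,b+\rho_a(y),$$
where $\rho_a$ has finite rank. By uniqueness, $\rho_a$ is additive in $a$ and every $d_b$ is a derivation.

We first show that almost all $d_b$ vanish. A derivation $d$ of finite rank is zero, because $L_{d(a)}=dL_a-L_ad$ then has finite rank. Apply Lemma \ref{flanders} to the linear maps $D\to D$ defined on $\cB$ by $b\mapsto d_b(a)$. It shows that $\sum_b\lambda_bd_b=0$ for all $\sum_b\lambda_bb$ in a subspace of finite codimension. So the $d_b$ span a finite-dimensional $Z$-space, whose members are determined by their values at finitely many points. Almost all $d_b$ vanish at these points, and hence are zero.

Put $\gamma':=\gamma-\sum_bR_bd_b$, so that $\gamma'L_a-L_a\gamma'=\rho_a$. Apply Lemma \ref{flanders} to the linear maps which agree with the $\rho_a$ on $\cB$. We get $c=\sum_b\lambda_bb\neq0$ such that $a\mapsto\sum_b\lambda_b\rho_a(b)$ has finite rank. Now
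$$\gamma'(ac)=\sum_b\gamma'(\lambda_bab)=a\sum_b\lambda_b\gamma'(b)+\sum_b\lambda_b\rho_a(b)+\sum_b\rho_{\lambda_b}(ab).$$
Thus $\gamma'R_c\in\cN$, and so $\gamma\equiv\sum_bR_bd_b$.

Since $d_bR_a\equiv R_ad_b$, the relation $\gamma R_a\equiv R_a\gamma$ becomes $\sum_b\bar d_b(ab-ba)=0$. Therefore $\sum_b\ell(\bar d_b)(Xb-bX)=0$ for every right $D$-linear $\ell\colon\cA/\cN\to D$. This forces $\bar d_b=0$ for $b\neq1$, and so $\gamma\equiv d_1$.
\end{proof}

Expanding a rational identity in a central variable $t$ goes back to Amitsur \cite{Amitsur}. In positive characteristic we need a quantitative version.

\begin{lem}\label{taylor}
Let $\Omega(t)$ be a finite sum of products
$$c_0(1+th_1)^{-1}c_1\cdots(1+th_r)^{-1}c_r,\qquad h_i\in D,\quad c_i\in D[t].$$
Suppose that there are $\kappa$ inverse factors in the whole sum, and that $\sum_i\deg c_i\leq\delta$ in each product. If $\Omega(\lambda)$ is defined and zero for more than $\kappa+\delta$ elements $\lambda\in Z$, then $\Omega(t)=0$ in $D[[t]]$.
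\end{lem}

\begin{proof}
The left $D$-space $D[t]/D[t](1+th)$ has dimension at most $1$. So for $c\in D[t]$ there are $Q\neq0$ and $c'$ in $D[t]$ with $\deg Q\leq1$ and $Qc=c'(1+th)$. Left multiplication by such a $Q$ removes the first inverse factor of one product and raises $\delta$ by at most $1$. After $\kappa$ steps we have $Q'\Omega=P$ with $Q',P\in D[t]$, $Q'\neq0$ and $\deg P\leq\kappa+\delta$. This holds in $D[[t]]$ and at each $\lambda$ where $\Omega$ is defined. By Vandermonde $P=0$, and $D[[t]]$ is a domain.
\end{proof}

\section{The identity $\phi(x,x)+\psi(x,x^{-1})=H(x)$}\label{secB}

In this section $Z$ and $[D:Z]$ are infinite. We begin with the case in which $\phi$ and $H$ are absent.

\begin{lem}\label{zero}
A form $\chi$ with $\chi(y^{-1},y)=0$ for all $y\in D^\times$ is elementary.
\end{lem}

\begin{proof}
Write $\chi=\sum_iA_if_iB_i$ with monomials $A_i,B_i$, and let $\kappa:=\sum_i(\deg A_i+\deg B_i)$. We choose a finite set $\Lambda\subseteq Z$ containing $1$, distinct positive integers $e_j$ and maps $f_{ij}\in\cA$ such that
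$$f_i(\lambda y)=\sum_j\lambda^{e_j}f_{ij}(y)\quad(\lambda\in\Lambda,\ y\in D),\qquad|\Lambda|-1>\kappa+\max_je_j.$$
In characteristic $0$, take $\Lambda=\{1,\dots,\kappa+3\}$ and the single exponent $1$.

In characteristic $p$, take an additive group $\Lambda$ with $\mathbb F_p$-basis $1=\lambda_1,\dots,\lambda_r$, where $p^r-p^{r-1}>\kappa+1$, and let $e_j=p^j$ for $0\leq j<r$. The Moore matrix $(\lambda_l^{p^j})$ is invertible. So the equations for $\lambda=\lambda_1,\dots,\lambda_r$ define additive maps $f_{ij}$, and the equations for the other $\lambda$ follow by additivity.

Put $\chi_j:=\sum_iA_if_{ij}B_i$, so that $\chi=\sum_j\chi_j$. Fix $y$ and apply the hypothesis to $1+\lambda y$, which vanishes for at most one $\lambda\in\Lambda$. Lemma \ref{taylor} gives
\begin{equation}\label{series}
\chi\big((1+ty)^{-1},1\big)+\sum_jt^{e_j}\chi_j\big((1+ty)^{-1},y\big)=0\quad\text{in }D[[t]].
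\end{equation}
Let $W:=-X+X^2-\cdots$, and let the form $\chi_{j,k}$ be the part of degree $k$ of $\chi_j(1+W,y)$. The coefficient of $t^n$ in Eq.\eqref{series} shows that $\sum_j\chi_{j,n-e_j}(y,y)$ is a generalized polynomial in $y$. By Theorem \ref{A}, the form $\sum_j\chi_{j,n-e_j}$ is elementary. Its summands have distinct degrees, so each of them is elementary.

Thus all homogeneous parts of $\chi(1+W,y)$ are elementary. The substitution $X\mapsto W$ preserves this property and is its own inverse. Hence $\chi(1+X,y)$ is elementary, and so is $\chi$.
\end{proof}

For the next two lemmas, let $\psi$ be a form with the following property:
$$(\ddag)\qquad\psi(x,x^{-1})=F(x)\text{ on }D^\times,\text{ where }F\colon D\to D\text{ has degree less than }N.$$
Given $a,h_1,\dots,h_N\in D$ such that all $a_I:=a+h_I$ are nonzero, define
$$\psi^*(X,y):=\sum_I(-1)^{|I|}\psi(a_IX,\,ya_I^{-1}).$$
Then $\psi^*(y^{-1},y)=\sum_I(-1)^{|I|}F(a_Iy^{-1})=0$. By Lemma \ref{zero}, \emph{the form $\psi^*$ is elementary.}

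\begin{lem}\label{slots}
Every component $\gamma_{uv}$ of $\psi$ is congruent to a derivation modulo $\cN$. If $u=1$ or $v=1$, then $\gamma_{uv}\in\cN$.
\end{lem}

\begin{proof}
Let $\cB_0\subseteq\cB$ be a finite set containing $1$ and the coefficients of all $u,v$ that occur. For generic $(a,h_1,\dots,h_N)$, the elements $b$, $ba$, $bh_i$ with $b\in\cB_0$ are independent by Lemma \ref{indep}. Extend them to a basis $\cB'$ of $D$.

Let $u,v$ be as in Eq.\eqref{comp} and $\gamma:=\gamma_{uv}$. If $v\neq1$, then the term $(u,v)$ of $\psi(a_IX,ya_I^{-1})$ is
$$b_0a_IX\cdots b_{r-1}a_IX\;\big[\gamma(ya_I^{-1})a_I\big]\;Xc_1a_I\cdots Xc_{s-1}a_I\,Xc_s.$$
Expand the factors outside the bracket in $\cB'$, and take the component of $\psi^*$ at the pair of words in which each of these $a_I$ is replaced by $a$. No other pair $(u,v)$ contributes to it. The case $v=1$ is the same, with $\gamma(ya_I^{-1})$ in the bracket. Since $\psi^*$ is elementary,
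$$\sum_I(-1)^{|I|}R_{a_I}\gamma R_{a_I}^{-1}\in\cN\quad(v\neq1),\qquad\sum_I(-1)^{|I|}\gamma R_{a_I}^{-1}\in\cN\quad(v=1).$$

Make $\cA/\cN$ a left $D$-space by $a\cdot\bar f:=\overline{fR_a}$. If $v\neq1$, Lemma \ref{FI} applied to $a\mapsto\overline{R_a\gamma}$ gives $R_a\gamma\equiv\gamma R_a$ for all $a$. If $v=1$, the same lemma applied to the constant map $\bar\gamma$ gives $\bar\gamma=0$. By symmetry, $L_a\gamma\equiv\gamma L_a$ for all $a$, and $\bar\gamma=0$ if $u=1$.

By Lemma \ref{der}, it remains to bound the sizes of $\gamma L_a-L_a\gamma$. Suppose that they tend to infinity along a sequence $(z_n)$. Let $\tilde D$ be a nonprincipal ultrapower of $D$ over $\mathbb N$. Its center is the ultrapower of $Z$, the set $\cB$ stays independent, and the induced form satisfies $(\ddag)$. So what we have proved applies in $\tilde D$ to $z:=(z_n)$. Thus, for some $k$, there are $p_i,q_i,w_i\in\tilde D$ such that
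$$\gamma(zy)-z\gamma(y)-\sum_{i=1}^kp_iyq_i\in\sum_{i=1}^kZ(\tilde D)w_i\quad\text{for all }y\in\tilde D.$$
This is a first-order statement about $z$. By \L o\'s's theorem, infinitely many of the maps $\gamma L_{z_n}-L_{z_n}\gamma$ have size at most $2k$, a contradiction.
\end{proof}

\begin{lem}\label{end}
If all components of $\psi$ lie in $\cN$, then
$$\psi(X,y)=\sum_iP_i\,Xy\,Q_i+\sum_jP'_j\,yX\,Q'_j$$
for some $P_i,Q_i,P'_j,Q'_j\in D\{X\}$.
\end{lem}

\begin{proof}
Write $\psi(X,y)=E(X,y)+\sum_w\mu_w(y)w$, where $E$ is elementary, $w$ runs over finitely many words and $\mu_w\colon D\to Z$ is additive. The contribution of the last sum to $\psi^*$ is elementary and has finite rank, so it is zero.

Choose $\cB'$ as in the previous proof, with $\cB_0$ containing the coefficients of these words. The coefficient of the $\cB'$-word $w(aX)$ gives $\sum_I(-1)^{|I|}\mu_wR_{a_I}^{-1}=0$ generically. Apply Lemma \ref{FI} to the constant map $\mu_w$, in the left $D$-space of additive maps $D\to Z$. We get $\mu_w=0$, and so $\psi=E$.

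Let $E_k$ be the part of degree $k$ of the series $E(1+X,(1+X)^{-1})$. For fixed $h_1,\dots,h_N$ and almost all $\lambda\in Z$,
$$\sum_I(-1)^{|I|}E\big(1+\lambda h_I,(1+\lambda h_I)^{-1}\big)=\sum_I(-1)^{|I|}F(1+\lambda h_I)=0.$$
By Lemma \ref{taylor}, all $N$-fold differences of $E_k$ vanish at $0$. So do the higher ones, because $\Delta_h\Delta_{h'}=\Delta_{h+h'}-\Delta_h-\Delta_{h'}$. Hence $E_k=0$ for $k\geq N$, and the series is a polynomial.

Let $J$ be the $D\{X\}$-bimodule generated by $(1+X)Y$ and $Y(1+X)$. Modulo $J$, the element $E(1+X,Y)$ is a $Z$-combination $E'$ of distinct words in which neither $XY$ nor $YX$ occurs. The series $E'(X,(1+X)^{-1})$ is again a polynomial. Replace $Y$ by $X^j$ in a word of $E'$, with $j$ large. The result has a unique long run of consecutive $X$'s, which determines $j$ and the original word. So this term cannot cancel. Therefore $E'=0$, and replacing $X$ by $X-1$ finishes the proof.
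\end{proof}

\noindent{\bf Proof of Theorem B.}
Sufficiency follows from $xd(x^{-1})x=-d(x)$. Conversely, the identity gives $(\ddag)$ with $F(x)=H(x)-\phi(x,x)$. By Lemma \ref{slots} there is a form
$$\psi_0=\sum_kP''_k\,Xd_k(y)X\,Q''_k,$$
with derivations $d_k$, such that the components of $\psi-\psi_0$ lie in $\cN$. Since $\psi_0$ satisfies $(\ddag)$, Lemma \ref{end} applies to $\psi-\psi_0$ and gives the formula for $\psi$.

The form $E:=\phi-\sum_kP''_kd_k(y)Q''_k$ now satisfies
$$E(x,x)=\Big(H-\sum_iP_iQ_i-\sum_jP'_jQ'_j\Big)(x)$$
on $D^\times$, and hence on $D$ by Remark \ref{gen}(ii). It is elementary by Theorem \ref{A}, and Martindale's theorem gives the formula for $H$.\hfill$\square$

\begin{examp}
The hypothesis $[D:Z]=\infty$ cannot be dropped from Theorem B. Let $1<[D:Z]<\infty$, let $D$ have characteristic $p>0$, and put $g(x):=\mathrm{Trd}(x)^p$. Then $\mathrm{Nrd}(x)^pg(x^{-1})$ is a polynomial in $x$. But $g$ is not $Z^p$-linear, whereas all elementary operators and derivations are.
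\end{examp}

\section{The identity $G_1(x)f(x)G_2(x)+K_1(x)g(x^{-1})K_2(x)=H(x)$}\label{secC}

Put $U_a:=L_aR_a$ and $U_{a,b}:=L_aR_b+L_bR_a$.

\begin{lem}\label{ring}
Let $1<[D:Z]<\infty$. A subring $\mathcal S$ of $\cE$ which contains $U_bU_a$ for generic $(a,b)$ is equal to $\cE$.
\end{lem}

\begin{proof}
Apply Remark \ref{gen}(ii) to $(a,b)\mapsto U_bU_a+\mathcal S$. It shows that $\mathcal S$ contains all $U_a$, hence all $U_{a,b}$, and hence
$$U_{a,1}U_{b,1}-U_{a,b}-U_{ba,1}=L_{[a,b]}.$$
The ring generated by the commutators is a nonzero $Z$-subalgebra of $D$, so it is a division ring. It contains every noncentral $a$, since $a=[a,ab][a,b]^{-1}$ for suitable $b$. So it is $D$. Thus $\mathcal S$ contains all $L_a$ and all $R_a=U_{a,1}-L_a$.
\end{proof}

\noindent{\bf Proof of Theorem C.} We distinguish two cases.\vskip6pt

{\bf Case I:} $[D:Z]=\infty$. Write $K_1=\sum_uu\,c_u$ and $K_2=\sum_ve_vv$ with $c_u,e_v\in D^\times$. The form $K_1g(y)K_2$ satisfies $(\ddag)$ and has components $L_{c_u}R_{e_v}g$. If $g\in\cN$, put $d=0$, $a'=b'=1$ and $P=Q=0$. By Lemma \ref{slots}, this is the situation when $K_2=1$.

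Otherwise Lemma \ref{slots} shows that all $u,v$ differ from $1$, and that $g\equiv L_{a'}R_{b'}d$ for a derivation $d\notin\cN$ and some $a',b'\in D^\times$. Put $c=c_ua'$ and $e=b'e_v$. The map $L_cR_ed$ is congruent to a derivation, so it commutes modulo $\cN$ with every $L_z$ and $R_z$. Thus $L_{[c,z]}R_ed\in\cN$ for all $z$. This forces $c\in Z$, and likewise $e\in Z$. Hence $K_1a'=PX$ and $b'K_2=XQ$ for some $P,Q\in D\{X\}$.

In both situations Lemma \ref{end} applies to $K_1\big(g(y)-a'd(y)b'\big)K_2$. So this form is elementary, and its value at $(x,x^{-1})$ is a generalized polynomial in $x$. Then $G_1f(y)G_2-Pd(y)Q$ is elementary by Theorem \ref{A}. Evaluate both forms at a point where $G_1G_2K_1K_2$ does not vanish.\vskip6pt

{\bf Case II:} $N:=[D:Z]<\infty$. Let $\cP$ be the set of polynomial operators. Bars now denote classes in the $\cE$-bimodule $\cA/\cP$. Let $\Sigma:=\{L_aR_b\mid a,b\in D\}$. This set consists of the tensors of rank at most $1$. It is Zariski closed in $\cE$ and closed under products.\vskip4pt

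{\it Step 1.} Generically $f(x)=M(x)g(x^{-1})+W(x)$, where $M$ and $W$ are rational maps with values in $\Sigma\setminus\{0\}$ and $D$ respectively. Put $z:=b^{-1}-a$. Hua's identity says that $(a-aba)^{-1}=a^{-1}+z^{-1}$. Using our identity at $a-aba$, $z$ and $b^{-1}$, we obtain
$$f(aba)=\theta(a,b)g(b)+W_a(b),\qquad\theta(a,b):=-M(a-aba)M(z)^{-1}M(b^{-1}),$$
for $(a,b)$ in a nonempty open set $O$. Here $W_a$ is rational in $b$ and is defined whenever $(a,b)\in O$.

Choose $b_0$ with $(a,b_0)\in O$ for generic $a$, and let $\theta(a):=\theta(a,b_0)$. For each such $a$, clear denominators by a scalar polynomial in $b$ which does not vanish at $b_0$. Remark \ref{gen}(ii) and Theorem \ref{A}, with the coefficients evaluated at $b_0$, give $\bar fU_a=\theta(a)\bar g$. If $\bar g=0$, then $\bar f=0$ and we are done. So let $\bar g\neq0$. For generic $(a,b)$ we have
\begin{equation}\label{UU}
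\bar g\,U_bU_a=\theta(b^{-1})^{-1}\theta(a)\,\bar g.
\end{equation}

{\it Step 2.} Lemma \ref{ring}, applied to $\{e\mid\bar ge\in\cE\bar g\}$, shows that $\cE\bar g$ is a bimodule. As a left module over $\cE\cong\mathrm M_N(Z)$ it has length $k\leq N$ and endomorphism ring $\mathrm M_k(Z)$. The right action produces $N$ nonzero orthogonal idempotents in this ring, so $k=N$. Thus $\bar g$ has zero left annihilator, and
$$\bar ge=\Theta(e)\bar g\qquad(e\in\cE)$$
defines a unital ring endomorphism $\Theta$ of $\cE$, which is injective since $\cE$ is simple.

If $G_2=K_2=1$, then $\theta(a)\in L_D$. By Eq.\eqref{UU} and Lemma \ref{ring} we would get $\Theta(\cE)\subseteq L_D$, which is impossible as $\cE$ has zero divisors. This proves the last assertion of the theorem.\vskip4pt

{\it Step 3.} The image of a full system of matrix units under $\Theta$ spans $\cE$, so $\Theta(Z)\subseteq Z$. Fix generic $a,a',b$ with $U_{a,a'}\neq0$. For $\lambda\in Z$,
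$$\Theta(\lambda)\Theta(U_bU_{a,a'})=\Theta(U_bU_{a+\lambda a'})-\Theta(U_bU_a)-\Theta(U_bU_{\lambda a'}).$$
By Eq.\eqref{UU}, the right side agrees with a rational function for almost all $\lambda$. By Lemma \ref{rat}, $\Theta|_Z$ is a polynomial ring endomorphism. So $\Theta(\lambda)=\lambda^q$, where $q$ is a power of the characteristic exponent. In particular, $\Theta$ is a polynomial map.

The set $\Theta^{-1}(\Sigma)$ is therefore Zariski closed and closed under products. It contains $Z$ and, by Eq.\eqref{UU}, all $U_a$. Hence it contains $U_aU_bU_{(ab)^{-1}}=R_{b^{-1}a^{-1}ba}$. The group $Z^\times[D^\times,D^\times]$ is Zariski dense in $D$, because $D^\times$ is dense in $(D\otimes_Z\overline Z)^\times$. So $\Theta^{-1}(\Sigma)$ contains all $R_c$, and also all $L_c=U_cR_c^{-1}$.

If $e$ and $1+e$ both lie in $\Sigma$, then $e\in L_D\cup R_D$. Thus each of the groups $\Theta(L_D)$ and $\Theta(R_D)$ lies in $L_D$ or in $R_D$. They do not lie in the same one, since $\cE$ has zero divisors. So
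$$\big(\Theta(L_a),\Theta(R_a)\big)=(L_{\sigma(a)},R_{\tau(a)})\quad\text{or}\quad(R_{\tau(a)},L_{\sigma(a)}),$$
where $\sigma,\tau$ are endomorphisms in the first case and anti-endomorphisms in the second. Both induce $\lambda\mapsto\lambda^q$ on $Z$. Extending scalars along this map and using the Skolem--Noether theorem, we find $c$ with $\tau(a)=c^{-1}\sigma(a)c$.

Note that $\bar f=\theta(a)\Theta(U_a)^{-1}\bar g\in\Sigma\bar g$, so it suffices to describe $g$. Replacing $g$ by $R_c^{-1}g$, we may assume that $\tau=\sigma$.\vskip4pt

{\it Step 4.} We have $\cP=\bigoplus_r\cP_r$, where $r$ runs over the powers of the characteristic exponent and $\cP_r$ consists of the additive maps with $h(\lambda y)=\lambda^rh(y)$. Let $\partial(e):=ge-\Theta(e)g\in\cP$, with parts $\partial_r(e)$. Then $\partial(ee')=\partial(e)e'+\Theta(e)\partial(e')$. Comparing $\partial(\lambda e)$ with $\partial(e\lambda)$ gives
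\begin{equation}\label{part}
(\lambda^r-\lambda^q)\partial_r(e)=\partial_r(\lambda)e-\Theta(e)\partial_r(\lambda).
\end{equation}
By Jacobson's theorem \cite[Theorem 13.11]{Lam}, some $\lambda_0\in Z^\times$ is not a root of unity. Subtract the polynomial operator $\sum_{r\neq q}(\lambda_0^r-\lambda_0^q)^{-1}\partial_r(\lambda_0)$ from $g$. Then $\partial=\partial_q$, and Eq.\eqref{part} gives $\partial(\lambda)e=\Theta(e)\partial(\lambda)$. Take $e=L_y$ and $e=R_y$, and evaluate at $1$. We get
$$g(\lambda y)=\lambda^qg(y)+\delta_\lambda\sigma(y),$$
where $\delta_\lambda:=\partial(\lambda)(1)$ commutes with $\sigma(D)$.

Let $D'$ be $D$ or $D^{\rm op}$, so that $\sigma\colon D'\to D$ is a homomorphism. By the last formula, $g(xy)-g(x)\sigma(y)-\sigma(x)g(y)$ is a $Z$-bilinear Hochschild $2$-cocycle of $D'$ with values in $D$, viewed as a bimodule through $\sigma$. A central simple algebra has zero second cohomology \cite{Hochschild}. So there is $h\in\cP_q$ such that $g-h$ is a twisted derivation.\hfill$\square$

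\section{The identity $f(x)=x^ng(x^{-1})x^m$}\label{secD}

In this section $D$ is any noncommutative division ring. Recall that $Z$ is infinite if $[D:Z]<\infty$. Call $f$ \emph{commuting} if $[f(x),x]=0$ for all $x$. By Remark \ref{gen}(ii), it is enough to check this generically.

\begin{lem}\label{kappa}
Let $f\in\cA$ and $0\neq\kappa=\sum\kappa_{ij}S^iT^j\in Z[S,T]$. If $\kappa(L_x,R_x)f(x)=0$ for generic $x$, then $f$ is commuting.
\end{lem}

\begin{proof}
Let $[D:Z]<\infty$. A generic $x$ is diagonalizable over $\overline Z$, with eigenvalues satisfying $\kappa(\xi_i,\xi_j)\neq0$ for $i\neq j$. Then $f(x)$ is diagonal in the same basis.

Let $[D:Z]=\infty$. The identity holds for all $x$, so the form $\sum\kappa_{ij}X^if(y)X^j$ is elementary by Theorem \ref{A}. Its components are the maps $\kappa_{ij}f$. Hence $f=e+\rho\in\cN$. Lemma \ref{indep} gives $\sum\kappa_{ij}X^i\rho(y)X^j=0$, and then $\sum\kappa_{ij}X^ie(X)X^j=0$.

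Under left and right multiplication by $X$, the quotient $D\{X\}/Z[X]$ is a free $Z[S,T]$-module. A basis consists of the words which begin and end with elements of $\cB\setminus\{1\}$. Therefore $\rho(y)$ and $e(X)$ lie in $Z[X]$.
\end{proof}

\noindent{\bf Proof of Theorem D.}
Let
$$w(S,T):=1+S^nT^m-(1-S)^n(1-T)^m,$$
and put $w_x:=w(L_x,R_x)$ and $M_x:=L_x^nR_x^m$. We first apply Hua's identity as in \cite{CM,LL}. For commuting $a,b$ with $ab\neq0,1$,
$$f(a-a^2b)=M_{a(1-ab)}\,g\big(a^{-1}+(b^{-1}-a)^{-1}\big)=M_{1-ab}f(a)+M_{ab}f(b^{-1}-a).$$
That is,
\begin{equation}\label{hua}
f(a^2b)=w_{ab}f(a)-a^ng(b)a^m.
\end{equation}

Suppose that the rational function $w$ is not additive in the pair $(S,T)$. Then
$$w(S+S^k,T+T^k)-w(S,T)-w(S^k,T^k)\neq0$$
for large $k$. Use Eq.\eqref{hua} with $a=x$ and $b=1,\ x^{k-1},\ 1+x^{k-1}$, and clear denominators. We obtain $0\neq\kappa\in Z[S,T]$ with
\begin{equation}\label{kap}
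\kappa(L_x,R_x)f(x)=0\quad\text{for generic }x.
\end{equation}
This applies when $n<0$, because $w(S+S',T+T')$ then has a pole along $S+S'=0$. It applies likewise when $m<0$.

If $n<0=m$, then $\kappa\in Z[S]$, and so $f=0$. Together with Theorem \ref{ELL}, this proves the theorem for $m=0$, and by symmetry for $n=0$.

Now let $nm\neq0$ and $(n,m)\neq(1,1)$. It suffices to show that $f$ is commuting. Indeed, $g(x^{-1})$ then commutes with $x$, so that $f(x)=x^{n+m}g(x^{-1})$. Hence either $f=g=0$, or $n+m=2$ and $f=g=R_c$. In the latter case $c\in Z$, since $f$ is commuting.

By Eq.\eqref{kap} and Lemma \ref{kappa}, we may assume that $w$ is additive. Then $n,m\geq1$, and $w(S,0)=1-w(1-S,0)=S^n$. Similarly $w(0,T)=T^m$, so $w=S^n+T^m$. Eq.\eqref{hua} now also holds when $ab$ is $0$ or $1$. With $c:=f(1)=g(1)$, it gives
\begin{equation}\label{sq}
f(x)+g(x)=x^nc+cx^m,\qquad f(x^2)=x^nf(x)+f(x)x^m-x^ncx^m.
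\end{equation}
By symmetry we may assume that $n\geq m$, so that $n\geq2$.\vskip6pt

{\bf Case I:} $[D:Z]=\infty$. If $m=1$, then $x^nc$ is additive. If $m\geq2$, then $x^ncx^m$ has degree at most $n+1$. In both cases $c=0$ by Remark \ref{gen}(iii).

Let $\phi:=X^nf(y)$ if $n>m$, and $\phi:=X^nf(y)+f(y)X^n$ if $n=m$. By Eq.\eqref{sq}, $\phi(x,x)$ has degree at most $n$. By Proposition \ref{top}, $\phi$ is elementary, so $\phi(x,x)$ is given by a homogeneous generalized polynomial of degree $n+1$. Hence $\phi(x,x)=0$, and Lemma \ref{kappa} applies.\vskip6pt

{\bf Case II:} $[D:Z]<\infty$. Let $\lambda\in Z^\times$ and $u:=f(\lambda)$. By Eq.\eqref{hua} with $a=\lambda$, the map $x\mapsto x^nu+ux^m$ is additive on $D$, and hence on the matrix algebra $D\otimes_Z\overline Z$. Test this on $te_{ii}+te_{ij}$ with $i\neq j$ and $t\in\overline Z$.

If $n>m$, we get $e_{ij}u=0$, so $u=0$. If $n=m$, we get $e_{ij}u=-ue_{ij}$ for every system of matrix units. Then $u$ commutes with all idempotents of rank one, so $u\in Z$ and $2u=0$. In either case $c\in Z$, and Eq.\eqref{hua} gives $f(\lambda^2b)=-\lambda^{n+m}g(b)$. Thus $g=-f$ and
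$$f(\lambda^2b)=\lambda^{n+m}f(b)\qquad(\lambda\in Z,\ b\in D).$$

If $n>m$, then $c=0$, and replacing $x$ by $\lambda^2x$ in Eq.\eqref{sq} gives
$$\lambda^{2n+2m}f(x^2)=\lambda^{3n+m}x^nf(x)+\lambda^{n+3m}f(x)x^m.$$
The three exponents are distinct, so $f=0$.

If $n=m$, replace $x$ by $x+\mu y$ in the second identity of Eq.\eqref{sq}, where $\mu$ runs over the squares in $Z$. Both sides are polynomials in $\mu$, and the linear terms give
$$vz+zv=0,\qquad\text{where }v:=\sum_{i=0}^{n-1}x^iyx^{n-1-i}\text{ and }z:=f(x)-cx^n.$$
Replacing $y$ by $yx$ changes $v$ into $vx$, and so $v[x,z]=0$. For generic $x$ we have $x^n\notin Z$, so $[x,v]=[x^n,y]\neq0$ for some $y$. Hence $[x,z]=0$, and $f$ is commuting.\hfill$\square$

\end{document}
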